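\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{\Large\bf Sharp stochastic averaging lemmas for kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity gained by velocity averages when the transport is multiplied by a white noise. For almost every Brownian path and all $1<p<\infty$, we prove matching upper and lower bounds in $L^p$, logarithms included, for sources with derivatives in space and velocity.

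For a source $\operatorname{div}_\xi h$ in $L^2$, Lions, Perthame and Souganidis obtained $H^{1/3}$ in expectation. The exact gain is $(|k|/\log|k|)^{1/3}$ path by path and $|k|^{1/3}$ for adapted sources. For the deterministic sources they consider, it improves to $|k|^{1/2}$.

We also treat velocity fields of finite type $\nu$. Quasi-solutions of the corresponding conservation laws, driven by a fractional Brownian motion of index $H$, have every order of differentiability below $1/(\nu+2H)$, in any dimension. This exponent is optimal.
\end{abstract}

\noindent{\bf Key words.} Stochastic kinetic equations; averaging lemmas; local time; stochastic conservation laws; optimal regularity.

\noindent{\bf AMS Class. Numbers.} 35B65; 35L65; 35R60; 60H15; 60J55

\section{Introduction}

Scalar conservation laws with a stochastic flux lead, through their kinetic formulation \cite{LPS13}, to the equation
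\begin{equation}\label{kin}
\p_tf+\dot B(t)\circ a(\xi)\cdot\nabla_xf=g,\qquad
g=(1-\Delta_x)^{r/2}\sum_{|\alpha|\le m}\p_\xi^\alpha h_\alpha .
\end{equation}
Here $x\in\R^d$, $B$ is a real Brownian motion, $m\ge0$ is an integer and $0\le r<2$. The model field is $a(\xi)=\xi\in\R^d$. The Stratonovich product is interpreted along characteristics. With $S_z\varphi(x,\xi)=\varphi(x-za(\xi),\xi)$, a solution satisfies, as a distribution and for almost all $t_0$ and $t$,
\begin{equation}\label{duh}
f(t)=S_{B(t)-B(t_0)}f(t_0)+\int_{t_0}^tS_{B(t)-B(\sigma)}\,g(\sigma)\,d\sigma .
\end{equation}
No stochastic integral appears, so $f$ and $h=(h_\alpha)$ may depend on the whole path. For $\psi\in C_c^\infty$ and $1<p<\infty$ we set
$$
\rho_\psi(x,t)=\int\psi(\xi)f(x,\xi,t)\,d\xi,\qquad \gamma=\min\Big(\frac1p,1-\frac1p\Big).
$$

The case $B(t)=t$ is classical. If $f,h\in L^p$ and $r<1$, the average gains $\gamma(1-r)/(m+1)$ derivatives \cite{GLPS,DLM}; see \cite{Li} for optimality. The Brownian case was introduced by Lions, Perthame and Souganidis \cite{LPS}, for deterministic data, in $L^2$ and in expectation. Their Theorem 2.1 gives $1/2$ derivative for $g\in L^2$ and $1/3$ for $g=\operatorname{div}_\xi h$. Gess and Souganidis \cite{GS} carried the method over to conservation laws, and Chouk and Gess \cite{CG} obtained path-by-path versions of the nonlinear estimates. These works contain no lower bounds.

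Which exponents are the true ones, and do they hold for a single path? Section \ref{s:path} gives the exact pathwise gain. Section \ref{s:mean} shows how it improves in expectation when the source does not anticipate the noise. Section \ref{s:field} deals with curved velocity fields, and Section \ref{s:scl} with conservation laws.

As in \cite{BD,LPS}, we avoid the Fourier transform in time. Cutting time into intervals whose length depends on the frequency replaces the damping used there. The idea of reading a regularizing effect off the occupation measure of the path comes from \cite{CaGu,CG}.

Throughout, $K\ge2$ is dyadic and $P_K=\beta(|D_x|/K)$. The function $\beta\in C_c^\infty(1/2,2)$ equals $1$ on $[0.9,1.1]$ and satisfies $\sum_{j\in\mathbb Z}\beta(2^j\cdot)=1$ on $(0,\infty)$. Constants $c,C>0$ do not depend on $K$. In almost sure statements they may depend on the path.

\section{Space regularity, path by path}\label{s:path}

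Here $a(\xi)=\xi$ and $0<t<1$. Define
$$
\delta_K=\Big(\frac{(\log K)^{m+1}}{K^{2-r}}\Big)^{\frac1{m+2}}\quad\text{if }m+r>0,\qquad
\delta_K=\frac1K\quad\text{if }m=r=0 .
$$

\begin{theorem}[Sharp pathwise averaging]\label{t:path}
For almost every path of $B$, the following holds.

\noindent(i) Every solution of \eqref{kin} with $f,h\in L^p$ satisfies, for all $K$,
$$
\|P_K\rho_\psi\|_p\le C\,\delta_K^{\gamma}\,\big(\|P_Kf\|_p+\|P_Kh\|_p\big).
$$
(ii) If $\psi\not\equiv0$, then for every large $K$ there is a nonzero solution with $P_Kf=f$, $P_Kh=h$ and
$$
\|\rho_\psi\|_p\ge c\,\delta_K^{\gamma}\,\big(\|f\|_p+\|h\|_p\big).
$$
\end{theorem}

Take $p=2$. For $g\in L^2$ we get $\rho_\psi\in L^2(0,1;H^{1/2})$, with no expectation and no loss. For $g=\operatorname{div}_\xi h$ we get
$$
\int_0^1\!\!\int\Big(\frac{1+|k|}{\log(2+|k|)}\Big)^{2/3}|\widehat{\rho_\psi}(k,t)|^2\,dk\,dt\le C\big(\|f\|_2^2+\|h\|_2^2\big).
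$$
The logarithm is necessary. Normalize the examples in (ii) for $K=2^{j^3}$ and add them with weights $1/j$. This gives, almost surely, a solution with $f,h\in L^2$ and $\rho_\psi\notin L^2(0,1;H^{1/3})$.

For a time interval $I$, let $\ell(I)$ be the supremum of the occupation density of $B$ on $I$. The variables $\ell([0,1])$ and $\osc_{[0,1]}B$ have tails bounded by $Ce^{-cv^2}$; see \cite{Ke,Cs} for the first one. By scaling and the Borel--Cantelli lemma applied to dyadic intervals, almost surely
\begin{equation}\label{levy}
\ell(I)+\osc_IB\le C\sqrt{\tau\log(e/\tau)}\qquad\text{for all }I\subset[0,1]\text{ of length }\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:path}]
{\bf Free transport.} Let $\phi(\xi)$ be supported in $\supp\psi$. Plancherel's identity in the direction of $k$, and the Cauchy--Schwarz inequality in the other directions, give
\begin{equation}\label{planch}
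\int_\R\Big|\int\phi(\xi)e^{-ivk\cdot\xi}d\xi\Big|^2dv\le\frac C{|k|}\|\phi\|_2^2 .
\end{equation}
Let $\varphi(x,\xi)$ have the same support in $\xi$, and spectrum in $K/2\le|k|\le2K$. For $|I|=\tau$ and $z\in\R$,
\begin{equation}\label{free}
\Big\|\int S_{B(t)-z}\varphi\,d\xi\Big\|_{L^p(\R^d\times I)}\le C\tau^{1/p}\Big(\frac{\ell(I)}{K\tau}\Big)^{\gamma}\|\varphi\|_p .
\end{equation}
For $p=2$ this is \eqref{planch} and the occupation formula. For $p=1,\infty$, where $\gamma=0$, it is immediate. The other cases follow by Riesz--Thorin interpolation, after composing with a smooth cutoff in $k/K$.

\step{Upper bound.} Since $S_z\p_{\xi_i}=(\p_{\xi_i}+z\p_{x_i})S_z$, the integral $\int\psi\,S_z\p_\xi^\alpha h_\alpha\,d\xi$ is a linear combination of the terms
$$
z^{|\alpha'|}\int S_z\big[\p^{\alpha-\alpha'}\psi\;\p_x^{\alpha'}h_\alpha\big]d\xi,\qquad\alpha'\le\alpha .
$$
Insert this in \eqref{duh} with $t_0,t\in I$, and apply \eqref{free} for each fixed $\sigma$. The inequalities of Minkowski and Bernstein yield
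\begin{equation}\label{local}
\|P_K\rho_\psi\|_{L^p(\R^d\times I)}\le C\tau^{1/p}\Big(\frac{\ell(I)}{K\tau}\Big)^{\gamma}
\Big[\|P_Kf(t_0)\|_p+K^r(1+K\osc_IB)^m\!\int_I\|P_Kh(\sigma)\|_p\,d\sigma\Big].
\end{equation}
Choose $t_0$ with $\tau\|P_Kf(t_0)\|_p^p\le\int_I\|P_Kf\|_p^p$, and use H\"older's inequality in $\sigma$. Then sum the $p$-th powers over intervals $I$ covering $[0,1]$ with bounded overlap. With $L=\log(e/\tau)$, \eqref{levy} gives
$$
\|P_K\rho_\psi\|_p\le C\Big(\frac{\sqrt L}{K\sqrt\tau}\Big)^{\gamma}\Big[\|P_Kf\|_p+\tau K^r\big(1+K\sqrt{\tau L}\big)^m\|P_Kh\|_p\Big].
$$
If $m=r=0$, take $\tau=1$. Otherwise, for $K$ large, take a dyadic $\tau\asymp\log K/(K\delta_K)^2$. Then $L\asymp\log K$ and
\begin{equation}\label{balance}
\frac{\sqrt L}{K\sqrt\tau}\asymp\delta_K,\qquad \tau K^r\big(K\sqrt{\tau L}\big)^m\asymp1 .
\end{equation}
This proves (i), since bounded values of $K$ are trivial.

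\step{Lower bound; the construction.} Let $m+r>0$ and keep this $\tau$. Lemma \ref{l:brown} provides consecutive intervals $I_1,\dots,I_5$ of length $\tau$, a level $z_0$, and numbers $\eta\asymp\sqrt{\tau/L}$ and $R\asymp\sqrt{\tau L}$, such that
$$
|B-z_0|\le\eta\ \text{ on }I_3,\qquad |B-z_0|\ge R\ \text{ on }I_1\cup I_5 .
$$
For $K$ large $R\ge10\eta$, and $K\eta\asymp1/\delta_K\to\infty$. Let $\zeta(t)$ be continuous, affine on $I_1$ and $I_5$, equal to $1$ between them and to $0$ outside. For some $z$ with $|z-z_0|\le\eta$, put $b=B-z$ and
$$
f=\zeta(t)\,\varphi(x-b(t)\xi)\,\Phi(\xi),\qquad g=\zeta'(t)\,\varphi(x-b(t)\xi)\,\Phi(\xi).
$$
This pair satisfies \eqref{duh}. We take Schwartz functions with $\widehat\varphi(k)$ supported in $|k-Ke_1|\le K/10$ and $\widehat\Phi(\omega)$ supported in $|\omega_1|\le2K\eta$.

The frequencies of $g(t)$ in the variable $\xi_1$ are of the form $\omega_1-bk_1$. Where $\zeta'\ne0$, their modulus is at least $0.9K(R-\eta)-2K\eta\ge KR/2$. By the reverse Bernstein inequality, $g=(1-\Delta_x)^{r/2}\p_{\xi_1}^mh$ with $\|h\|_p\le CK^{-r}(KR)^{-m}\|g\|_p$. In view of \eqref{balance},
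$$
\|f\|_p+\|h\|_p\le C\tau^{1/p}\|\varphi\|_p\|\Phi\|_p .
$$
It remains to choose $\varphi$, $\Phi$ and $z$ so that
\begin{equation}\label{goal}
\|\rho_\psi\|_{L^p(\R^d\times I_3)}\ge c\,(K\eta)^{-\gamma}\,\tau^{1/p}\|\varphi\|_p\|\Phi\|_p .
\end{equation}

\step{The case $p\ge2$.} Take $\varphi=\varphi_0(Kx)$, and a fixed $\Phi$ with compact spectrum and $\int\psi\Phi=1$. Then $\|\rho_\psi(t)-\varphi\|_p\le CK|b(t)|\,\|\varphi\|_p$ on $I_3$. Hence $\|\rho_\psi(t)\|_p\ge\frac12\|\varphi\|_p$ when $|b(t)|\le c/K$. By the pigeonhole principle, for some $z$ this happens on a fraction $c/(K\eta)$ of $I_3$, and \eqref{goal} follows.

\step{The case $p\le2$.} Write $\xi=(\xi_1,\xi')$ and pick $\xi^*$ with $\psi(\xi^*)\ne0$. Take $z=z_0$ and
$$
\varphi=e^{iKx_1}\varphi_0(x/K),\qquad \Phi=\Phi_1\big(K\eta(\xi_1-\xi_1^*)\big)\,\Phi_2(\xi').
$$
Here $\widehat{\varphi_0}$ has compact support, $\widehat{\Phi_1}$ is supported in $[-2,2]$ and equals $1$ on $[-1,1]$, and $\int\psi(\xi_1^*,\xi')\Phi_2\,d\xi'=1$. For $t\in I_3$, the substitution $\xi_1=\xi_1^*+v/(K\eta)$ gives
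$$
K\eta\,e^{-iK(x_1-b\xi_1^*)}\rho_\psi=\iint\psi(\xi)\,\Phi_1(v)\Phi_2(\xi')\,e^{-ibv/\eta}\,\varphi_0\Big(\frac{x-b\xi}K\Big)dv\,d\xi' .
$$
The right-hand side equals $\widehat{\Phi_1}(b/\eta)\varphi_0(x/K)=\varphi_0(x/K)$, up to an error of norm at most $C\big(\frac1{K\eta}+\frac\eta K\big)\|\varphi\|_p$. Since $\|\Phi\|_p=C(K\eta)^{-1/p}$, we obtain \eqref{goal}.

If $m=r=0$, the same choices work with $\zeta=1$, $h=0$, $I_3=[0,1]$, $z_0=0$ and $\eta=\max|B|$.
\end{proof}

\section{Space regularity, in expectation}\label{s:mean}

The examples above anticipate the exceptional intervals of the path. Without this freedom the gain is larger. We keep $a(\xi)=\xi$, let $t\in\R^+$, and assume that \eqref{duh} also holds for $t_0=0$ with $f(0)=f^0$.

\begin{theorem}[Adapted and deterministic sources]\label{t:mean}
(i) Let $f^0=0$ and let $h$ be adapted. With all norms in $L^p$ with respect to the probability as well as the other variables,
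$$
\|P_K\rho_\psi\|_p\le CK^{-\gamma\frac{2-r}{m+2}}\big(\|P_Kf\|_p+\|P_Kh\|_p\big).
$$
If $\psi\not\equiv0$, then for every large $K$ some adapted solution with $P_Kf=f\neq0$ satisfies the reverse inequality, with a constant $c>0$.

\noindent(ii) Let $f^0\in L^2$ and $h\in L^2_{\rm loc}(\R^+;L^2)$ be deterministic. Whatever $m$ and $r$ are, for all $\lambda>0$,
$$
\E\|e^{-\lambda t}\rho_\psi\|^2_{L^2(\R^+;\dot H^{1/2})}\le C(\supp\psi)\,\sqrt\lambda\;\E\|e^{-\lambda t}\psi f\|_{L^2}^2 .
$$
\end{theorem}

Part (ii) is the setting of \cite[Theorem 2.1]{LPS}. It contains the two damped inequalities stated there. For $g=\operatorname{div}_\xi h$ it gives $1/2$ derivative instead of $1/3$, with no norm of $h$. It also shows how restrictive deterministic data are: letting $\lambda\to0$, we see that $\E\|\psi f\|_{L^2}^2<\infty$ forces $\rho_\psi=0$. Undamped estimates thus have content only for random sources. For adapted ones, (i) shows that $1/3$ is exact.

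\begin{proof}
{\bf Adapted sources; upper bound.} Let $\tau=K^{-2(m+r)/(m+2)}$, so that $\tau K^r(K\sqrt\tau)^m=1$. For $I=[j\tau,(j+1)\tau]$ we repeat the proof of \eqref{local} with a deterministic $t_0$ in the preceding interval, or $t_0=0$ if $j=0$. The term coming from a time $\sigma\ge t_0$ involves only $t\in[\sigma,\sigma+2\tau]$, so we may use the values of $\ell$ and $\osc B$ on that interval. They are independent of $f(\sigma)$ and $h(\sigma)$, and their $q$-th moments are at most $C_q\tau^{q/2}$. Minkowski's inequality therefore gives \eqref{local} in $p$-th mean, with $\sqrt\tau$ in place of $\ell$ and $\osc B$, and with $\sigma$ ranging over both intervals. We choose $t_0$ and sum as before.

\step{Adapted sources; lower bound.} We use the construction of Section \ref{s:path} with $R=\sqrt\tau$, $\eta=R/10$, $z_0=-2R$, $I_3=[2\tau,3\tau]$ and the adapted cutoff
$$
\tau\zeta'=(\mathbf 1_{t<\tau}-\zeta)\,\mathbf 1_{|B-z_0|\ge R},\qquad\zeta(0)=0 .
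$$
On each $[j\tau,(j+1)\tau]$ with $j\ge1$, the function $\zeta$ decreases by a factor at least $e^{1/2}$ with conditional probability bounded below. Thus $\E\int_0^\infty(\zeta^p+|\tau\zeta'|^p)\,dt\le C\tau$, which gives the previous bound on $f$ and $h$.

With probability independent of $\tau$, we have $|B|\le R$ on $[0,\tau]$ and $|B-z_0|\le\eta$ on $I_3$. On this event $\zeta\ge c$ on $I_3$. So \eqref{goal} holds in $p$-th mean. For $p\ge2$ we select a deterministic $z$, by applying the pigeonhole principle to the expected occupation time. Finally $K\eta=K^{(2-r)/(m+2)}/10$.

\step{Deterministic data.} Fix $k$ and let $F(t)=\E\widehat f(k,\cdot,t)$. This distribution in $\xi$ solves $\p_tF+\frac12(k\cdot\xi)^2F=\widehat g$. For fixed $t$, the process $W_\sigma=B(t)-B(t-\sigma)$ is a Brownian motion. It\^o's formula for $e^{-iW_\sigma k\cdot\xi}F(t-\sigma)$ and \eqref{duh} give, against any test function,
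$$
\widehat f(t)=F(t)-i\int_0^tk\cdot\xi\;e^{-iW_\sigma k\cdot\xi}F(t-\sigma)\,dW_\sigma .
$$
By It\^o's isometry, for $\phi\in C_c^\infty$,
\begin{equation}\label{iso}
\E|\langle\widehat f(t),\phi\rangle|^2=|\langle F(t),\phi\rangle|^2+\int_0^t\E\big|\langle k\cdot\xi\;e^{-iB(t-\sigma)k\cdot\xi}F(\sigma),\phi\rangle\big|^2d\sigma .
\end{equation}
Take $\phi=\psi e_j$, where $(e_j)$ is the Fourier basis of a cube containing $\supp\psi$ in its interior, and sum over $j$. Parseval's identity holds in $[0,\infty]$ for distributions supported inside the cube. After integration in time we find
$$
\mathcal N:=\E\int_0^\infty e^{-2\lambda t}\|\psi\widehat f(t)\|_2^2\,dt=\int_0^\infty\!\!\int e^{-2\lambda t}\Big(1+\frac{(k\cdot\xi)^2}{2\lambda}\Big)|\psi F|^2\,d\xi\,dt .
$$
Now take $\phi=\psi$ in \eqref{iso} and integrate against $e^{-2\lambda t}dt$. The first term is at most $C\sqrt\lambda\,\mathcal N/|k|$, by the Cauchy--Schwarz inequality and the bound $\int_{\supp\psi}(1+(k\cdot\xi)^2/2\lambda)^{-1}d\xi\le C\sqrt\lambda/|k|$.

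The second term has the same bound. Indeed, the density $p_t$ of $B(t)$ satisfies $\int_0^\infty e^{-2\lambda t}p_t(v)\,dt\le1/(2\sqrt\lambda)$, and we apply \eqref{planch} to $k\cdot\xi\,\psi F(\sigma)$. Multiplying by $|k|$ and integrating in $k$ ends the proof.
\end{proof}

\section{Space regularity, general velocity field $a(\xi)$}\label{s:field}

Now $\xi\in\R$, $a\in C^\infty(\R;\R^d)$ and $0<t<1$. We say that $a$ has \emph{type $\nu$} if
\begin{equation}\label{type}
\sum_{l=1}^\nu|k\cdot a^{(l)}(\xi)|>0\qquad\text{for all }k\ne0,\ \xi\in\R .
\end{equation}
For example, $(\xi,\xi^2,\dots,\xi^d)$ has type $d$. The pointwise hypothesis used in \cite[Section 3]{LPS} can hold only for $d=1$, and the result there concerns $m=r=0$.

\begin{theorem}[Pathwise averaging for a field of finite type]\label{t:field}
Assume \eqref{type}. Almost surely, every solution of \eqref{kin} with $f,h\in L^p$ satisfies
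$$
\|P_K\rho_\psi\|_p\le C(\log K)^C\,K^{-\gamma\frac{2-r}{2\nu+m}}\big(\|P_Kf\|_p+\|P_Kh\|_p\big).
$$
The logarithm can be dropped when $m=r=0$.

Suppose that $p\le2$, that $\psi(\xi^*)\neq0$, and that $e\cdot a^{(l)}(\xi^*)=0$ for some unit vector $e$ and all $1\le l<\nu$. Then, almost surely, the power of $K$ cannot be improved.
\end{theorem}

We do not claim optimality for $p>2$. The proof splits velocities according to their degeneracy, in the spirit of \cite{TT,GL}, but with a splitting that depends on the direction of $k$.

For use in Section \ref{s:scl} we allow $n$ fields, $a=(a^1,\dots,a^n)$, so that $k\cdot a(\xi)\in\R^n$ in \eqref{type}. Let $\xi$ range over a compact interval $J\supset\supp\psi$. For $0<\delta\le1$ and $\Lambda>0$ set
$$
y_l(\xi,k)=\Lambda^{-1}\delta^l\,k\cdot a^{(l)}(\xi),\qquad y=(y_1,\dots,y_\nu).
$$
By \eqref{type} and compactness,
\begin{equation}\label{size}
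c\,\delta^\nu|k|\le\Lambda|y|\le C|k|,\qquad |y_l|\le C_l|y|\quad\text{for all }l\ge1 .
\end{equation}
On the spectrum of $P_K$ we thus have $\sum_\Lambda\beta(|y|)=1$, the sum running over $O(\log K)$ dyadic numbers $\Lambda\in[c\,\delta^\nu K,CK]$.

Call a symbol \emph{admissible} if it is a fixed $C_c^\infty$ function $G$ of $y_1,\dots,y_l$, with $l\ge\nu$, that vanishes unless $1/2\le|y|\le2$. Since the $y_l$ are linear in $k$, the operator $G(\xi,D_x)$ is a convolution with a measure of mass at most $C$, uniformly in $\xi$, $\delta$ and $\Lambda$. Admissible symbols are stable under multiplication by the components of $y_1$. They are also stable under $\delta\p_\xi$, because $\delta\p_\xi y_l=y_{l+1}$ is bounded on their support by \eqref{size}.

The following lemma is proved in Appendix \ref{a:type}.

\begin{lemma}\label{l:type}
For each $k\ne0$ there is a set $Z\subset J$ of at most $C$ points such that, with $d_Z=\operatorname{dist}(\xi,Z)$,
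$$
|y_l|\le C(\delta/d_Z)^{l-1}|y_1|,\qquad 2\le l\le\nu .
$$
If $n=1$, then $k\cdot a$ is monotone on each component of $J\setminus Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:field}]
Let $\delta=K^{-(2-r)/(2\nu+m)}$, so that
\begin{equation}\label{bal2}
\delta^\nu K\ge1,\qquad(\delta^\nu K)^{-2}K^r\delta^{-m}=1 .
\end{equation}

\step{Upper bound.} Fix $\Lambda$ and an interval $I$ of length $\tau=\min(1,\Lambda^{-2})$. By \eqref{levy}, $\ell(I)+\osc_IB\le C\sqrt{\log K}/\Lambda$. For admissible $G$ we claim that
\begin{equation}\label{free2}
\Big\|\int_JG(\xi,D_x)S_{B(t)-z}\varphi\,d\xi\Big\|_{L^p(\R^d\times I)}\le C(\log K)^C\tau^{1/p}\delta^\gamma\|\varphi\|_p .
\end{equation}
By interpolation it suffices to take $p=2$ and to fix $k$. By the Cauchy--Schwarz inequality, the set $\{d_Z\le\delta\}$ contributes at most $C\tau\delta\|\widehat\varphi(k)\|_2^2$ to the square of the norm. Elsewhere on the support of $G$, Lemma \ref{l:type} gives $|y_1|\ge c$, that is, $|k\cdot a'|\ge c\Lambda/\delta$. On each interval of monotonicity we use $k\cdot a(\xi)$ as a variable. The occupation formula and Plancherel's identity bound this contribution by $C\ell(I)\,\delta\Lambda^{-1}\|\widehat\varphi(k)\|_2^2$. This proves \eqref{free2}.

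Now repeat the proof of \eqref{local} with $\psi\,\beta(|y|)$ in place of $\psi$. For $j\le m$, the symbol
$$
e^{izk\cdot a}\,(\delta\p_\xi)^j\big[\psi\,\beta(|y|)\,e^{-izk\cdot a}\big]
$$
is a sum of admissible symbols, multiplied by bounded functions of $\xi$ and by powers of $z\Lambda$. Here $z=B(t)-B(\sigma)$, so $|z|\Lambda\le C\sqrt{\log K}$. The part of $P_K\rho_\psi$ corresponding to $\Lambda$ therefore has norm at most
$$
C(\log K)^C\delta^\gamma\big(\|P_Kf\|_p+\tau K^r\delta^{-m}\|P_Kh\|_p\big).
$$
By \eqref{bal2}, $\tau K^r\delta^{-m}\le C$, and it remains to sum over $\Lambda$.

If $m=r=0$, no splitting is needed. We take $\Lambda=\tau=1$ and replace $G$ by a cutoff in $k/K$. Since $|y|\ge c$ by \eqref{size}, the same argument gives \eqref{free2} without logarithm.

\step{Optimality.} We may assume $\xi^*=0$. On $[\delta,2\delta]$, the function $\phi=e\cdot(a-a(0))$ satisfies $|\phi|\le C\delta^\nu$, $|\phi'|\asymp\delta^{\nu-1}$ and $|\phi^{(1+j)}|\le C_j\delta^{-j}|\phi'|$.

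Let $m+r>0$ and let $\e>0$ be small. Take a dyadic $\tau\asymp K^{2\e}(\delta^\nu K)^{-2}$, which is comparable to a negative power of $K$. With $\zeta$ and $b$ as in Section \ref{s:path}, set
$$
f=\zeta(t)\,\varphi(x-b(t)a(\xi))\,\Phi(\xi/\delta),\qquad\varphi=e^{iKe\cdot x}\varphi_0(x/K),\qquad0\le\Phi\in C_c^\infty(1,2),
$$
where $\widehat{\varphi_0}$ has compact support. For a suitable $z$, we have $|b|\le c/(\delta^\nu K)$ on a fraction $cK^{-\e}$ of $I_3$. At those times $\|\rho_\psi(t)\|_p\ge c\,\delta\|\varphi\|_p$. Hence $\|\rho_\psi\|_p\ge cK^{-\e/p}\delta^\gamma\|f\|_p$.

Where $\zeta'\ne0$ we have $|Kb\phi'|\ge cK^\e/\delta$. There the source is $Ue^{-iKb\phi}$, with an amplitude $U$ supported in $\delta<\xi<2\delta$ that loses at most a factor $C/\delta$ in $L^p$ with each $\xi$-derivative. We write
$$
Ue^{-iKb\phi}=\p_\xi\big(Ve^{-iKb\phi}\big)-(\p_\xi V)e^{-iKb\phi},\qquad V=\frac{iU}{Kb\phi'} .
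$$
The amplitudes $V$ and $\p_\xi V$ are of the same kind as $U$, and smaller by factors $\delta K^{-\e}$ and $K^{-\e}$ respectively. A finite number of iterations gives $g=\sum_{j\le m}\p_\xi^jg_j$ with $\|g_j\|_p\le C\delta^m\tau^{-1}\|f\|_p$. Thus \eqref{kin} holds with $\|h\|_p\le CK^{-r}\delta^m\tau^{-1}\|f\|_p\le C\|f\|_p$. As $\e$ is arbitrary, the exponent is optimal.

If $m=r=0$, we take $\zeta=1$ and $b=B$, and use an initial interval on which $|B|\le c$.
\end{proof}

\section{Scalar conservation laws}\label{s:scl}

Let $w\in C([0,1];\R^n)$ and $A^j\in C^\infty(\R;\R^d)$, and consider
\begin{equation}\label{scl}
du+\sum_{j=1}^n\operatorname{div}A^j(u)\circ dw^j=0\qquad\text{in }\R^d\times(0,1).
\end{equation}
We write $a^j=(A^j)'$, $a(\xi)z=\sum_jz_ja^j(\xi)$ and $\chi=\mathbf 1_{0<\xi<u}-\mathbf 1_{u<\xi<0}$.

Following \cite{GS,CG}, a function $u\in L^\infty\cap C([0,1];L^1_{\rm loc})$ is a \emph{quasi-solution} if there is a signed measure $\mu(x,\xi,t)$, finite on sets that are bounded in $x$, such that
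\begin{equation}\label{quasi}
\iint\chi(t)\Phi_t-\iint\chi(t_0)\Phi_{t_0}=-\int_{t_0<\sigma\le t}\p_\xi\Phi_\sigma\,d\mu,\qquad
\Phi_\sigma(x,\xi)=\Phi(x-a(\xi)w(\sigma),\xi),
\end{equation}
for all $\Phi\in C_c^\infty$ and $t_0<t$. Entropy solutions correspond to $\mu\ge0$.

We say that $w$ has \emph{index $H\in(0,1]$} if, for each $\e>0$, all intervals $I$ and all unit vectors $e\in\R^n$,
\begin{equation}\label{index}
c_\e|I|^{H+\e}\le\osc_I(e\cdot w)\le C_\e|I|^{H-\e}.
\end{equation}
The path $w(t)=t$ has index $1$. A fractional Brownian motion with Hurst parameter $H$ has index $H$ almost surely. The upper bound is classical. For the lower bound, \cite{CaGu} gives almost surely $|\int_Ie^{ik\cdot w}dt|\le C_\kappa|I|^{1/2}|k|^{-\kappa}$ for every $\kappa<1/(2H)$, and one takes $k=e/\osc_I(e\cdot w)$, as in \cite{GG}.

\begin{theorem}[Optimal regularity of quasi-solutions]\label{t:scl}
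Assume \eqref{type} and \eqref{index}, and let
$$
s^*=\frac1{\nu+2H}.
$$
(i) Every quasi-solution of \eqref{scl} belongs to $L^1(0,1;W^{s,1}_{\rm loc})$ for all $s<s^*$.

\noindent(ii) Let $\nu$ be the smallest integer for which \eqref{type} holds. Assume either $n=1$, or $n=d$ and $A^j=A_je_j$ with scalar $A_j$. Then there is a quasi-solution with $u(t)\notin W^{s,1}_{\rm loc}$ for all $t$ and all $s>s^*$.
\end{theorem}

The second case in (ii) is the model of \cite{GS,CG}. For $C^2$ fluxes with $|A_j'(\xi)-A_j'(\xi')|\ge c|\xi-\xi'|^\nu$, Chouk and Gess obtain the exponent
$$
\frac1{\max(\nu,2H)(H+1)+H}.
$$
For smooth fluxes their hypothesis implies \eqref{type}, and their exponent is strictly below $s^*$ when $\nu>1$. For Brownian motion it is $2/(3\nu+1)$, while $s^*=1/(\nu+1)$. For the Burgers equation they reach $1/(1+2H)$, which (ii) shows to be optimal.

For $w(t)=t$, the general exponent of \cite{LPT} is $1/(2\nu+1)$. The value $1/(\nu+2)$ was known for $d=1$ \cite{COW,GP,GL}, with optimality in \cite{DW}. The extra hypothesis under which \cite{TT} reaches this value fails already for $a(\xi)=\xi^\nu$, $\nu>1$; see \cite{GL}. Part (i) gives it in every dimension.

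Part (i) applies to entropy solutions. The examples in (ii) are neither entropic nor adapted, and we leave open the optimal exponent in those two smaller classes.

The proof uses that $\p_\xi\chi$ is a measure, as in \cite{JP}, and ends with a bootstrap, as in \cite{CG}. The examples are pathwise analogues of the shock trains of \cite{DW}.

\begin{proof}
Fix $\theta\in C_c^\infty(\R^d)$, and $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-\|u\|_\infty,\|u\|_\infty]$.

\step{Comparing two times.} Let $I$ be a closed interval and $t,t_0\in I$. Let $\Theta(x,\xi)$ be real, smooth and supported in $\supp\theta\times\supp\psi$. Put
$$
\Theta^\sigma=\Theta\big(x+a(\xi)(w(t)-w(\sigma)),\xi\big),\qquad X_\sigma=\p_\xi+a'(\xi)(w(t)-w(\sigma))\cdot\nabla_x ,
$$
so that $\p_\xi(\Theta^\sigma)=(X_\sigma\Theta)^\sigma$. All $\Theta^\sigma$ vanish for $x$ outside a fixed ball $\mathcal B$. We write $\bar\mu(I)=|\mu|(\mathcal B\times\R\times I)$. Applying \eqref{quasi} with $\Phi_\sigma=(X_{t_0}\Theta)^\sigma$ gives
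$$
\Big|\iint\chi(t)X_{t_0}\Theta-\iint\chi(t_0)\,\p_\xi(\Theta^{t_0})\Big|\le\bar\mu(I)\,\Gamma,\qquad
\Gamma=\sup_{\sigma,\sigma'\in I}\|X_\sigma X_{\sigma'}\Theta\|_\infty .
$$
Since $\int\chi\,\p_\xi\Theta\,d\xi=\Theta(x,u)-\Theta(x,0)$, both $\iint\chi(t)\p_\xi\Theta$ and $\iint\chi(t_0)\p_\xi(\Theta^{t_0})$ are bounded by $C\|\Theta\|_\infty$. Define $V(\Theta)\in\R^n$ by $V_j=\iint\chi(t)\,(a^j)'\cdot\nabla_x\Theta$. We have shown that
\begin{equation}\label{two}
|V(\Theta)\cdot(w(t)-w(t_0))|\le C\|\Theta\|_\infty+\bar\mu(I)\,\Gamma\qquad\text{for all }t_0\in I .
\end{equation}

\step{Nondegenerate velocities.} Let $K$ be large and $\delta=K^{-s^*}$, so that $\delta^\nu K=\delta^{-2H}$. We use the notation of Section \ref{s:field} and set $q=|y_1|^2/|y|^2$, which does not depend on $\Lambda$. For each $\Lambda$ take $|I|=\tau=\Lambda^{-1/H}\le C\delta^2$. By \eqref{index}, for any fixed $\e>0$,
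$$
cK^{-\e}\le\Lambda\osc_I(e\cdot w)\le CK^\e .
$$
For real $\varphi\in C_c^\infty(\R^d)$ with $|\varphi|\le1$, let
$$
\Theta_j=\theta(x)\psi(\xi)\,G_j(\xi,D_x)P_K\varphi,\qquad G_j=-i\,\frac{(y_1)_j}{|y|^2}\,\beta(|y|).
$$
The $G_j$ are admissible and the $\Theta_j$ are real. On symbols, $\delta X_\sigma$ acts as $\delta\p_\xi+i\Lambda(w(t)-w(\sigma))\cdot y_1$. Derivatives falling on $\theta$ or $\psi$ produce bounded factors. Hence $\|\Theta_j\|_\infty\le C$ and $\Gamma\le CK^{2\e}\delta^{-2}$. Using \eqref{two} and the lower bound on the oscillation in the direction of $V(\Theta_j)$, we get
$$
|V(\Theta_j)|\le C\Lambda K^{3\e}\big(1+\delta^{-2}\bar\mu(I)\big).
$$
The operator $\sum_j(a^j)'\cdot\nabla_xG_j$ has the symbol $\Lambda\delta^{-1}q\,\beta(|y|)$, which is even in $k$. The terms of $\sum_jV_j(\Theta_j)$ containing $\nabla\theta$ are $O(1)$. Taking the supremum over $\varphi$, we obtain for $t\in I$
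$$
\Big\|\int\big[q\,\beta(|y|)\big](\xi,D_x)P_K(\theta\chi(t))\,d\xi\Big\|_{L^1(\R^d)}\le CK^{3\e}\Big(\delta+\frac{\bar\mu(I)}\delta\Big).
$$
Cover $[0,1]$ by such intervals with bounded overlap. The time integral of the left-hand side is then at most $CK^{3\e}(\delta+\tau/\delta)\le CK^{3\e}\delta$. Summing over $\Lambda$,
\begin{equation}\label{good}
\Big\|\int q(\xi,D_x)P_K(\theta\chi)\,d\xi\Big\|_{L^1_{x,t}}\le CK^{4\e}\delta .
\end{equation}

\step{Degenerate velocities, and conclusion of (i).} Lemma \ref{l:type} gives $0\le1-q\le C\min(1,\delta^2/d_Z^2)$. Therefore $\int_J(1-q)^2d\xi\le C\delta$ for each $k$, and
$$
\Big\|\int(1-q)(\xi,D_x)P_K(\theta\chi)\,d\xi\Big\|_{L^2_{x,t}}\le C\delta^{1/2}\|P_K(\theta\chi)\|_2\le C\delta^{1/2}\|P_K(\theta\chi)\|_1^{1/2}.
$$
Suppose that, for some $0\le s<s^*$,
\begin{equation}\label{boot}
\|(\theta u)(\cdot+x')-\theta u\|_{L^1_{x,t}}\le C|x'|^s\qquad\text{for all }x'\in\R^d .
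\end{equation}
Because $\int|\chi(x+x',\xi,t)-\chi(x,\xi,t)|\,d\xi=|u(x+x',t)-u(x,t)|$, the same bound holds for $\theta\chi$ in $L^1_{x,\xi,t}$. Thus $\|P_K(\theta\chi)\|_1\le CK^{-s}$. Outside a fixed ball, $P_K(\theta u)$ has $L^1$ norm $O(K^{-1})$. Inside the ball we add the last two estimates, and find
$$
\|P_K(\theta u)\|_{L^1_{x,t}}\le CK^{4\e-s^*}+CK^{-(s+s^*)/2}.
$$
For small $\e$ this gives \eqref{boot} with $(s+s^*)/2$ in place of $s$. Starting from $s=0$ and iterating proves (i).

\step{Optimality; one bump.} There are $\xi^*$, a unit vector $e$ and an index $j$ with the following properties: $e\cdot a^i\equiv0$ for $i\ne j$, and the first nonzero derivative of $\phi=e\cdot a^j$ at $\xi^*$ has order $\nu$. Looking for $u$ as a function of $e\cdot x$, we are reduced to $d=n=1$. We may add a constant to $u$, translate $x$ by a multiple of $w(t)$, and change the signs of both $\phi$ and $w$. So we assume that $\xi^*=0$, $\phi(0)=0$, and that $\phi$ is increasing to the right of $0$.

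Let $\delta=2^{-i}$ with $i$ large. Cut $[0,1]$ into intervals $[t_1,t_2]$ of length $\delta^2$, and let $R$ be the largest oscillation of $w$ on one of them. On each interval define
$$
w^+(t)=\min\Big(\max_{[t_1,t]}w,\ \max_{[t,t_2]}w\Big),\qquad w^-(t)=\max\Big(\min_{[t_1,t]}w,\ \min_{[t,t_2]}w\Big).
$$
These functions agree with $w$ at the endpoints, so they are continuous on $[0,1]$. They satisfy $w-R\le w^-\le w\le w^+\le w+R$. Each has two monotone pieces per interval, hence total variation at most $2R\delta^{-2}$. The measure $dw^\pm$ is carried by $\{w^\pm=w\}$.

Let $\bar\phi$ be the mean of $\phi$ on $(0,\delta)$, let $L=R\,\phi(\delta)$, and define for $0<\xi<\delta$ the fronts
$$
x^\pm(\xi,t)=\bar\phi\,w^\pm(t)+\phi(\xi)\big(w(t)-w^\pm(t)\big).
$$
Then $x^-$ is nondecreasing in $\xi$, $x^+$ is nonincreasing, and $|x^\pm-\bar\phi w|\le L$. Consequently the indicator of $\{0<\xi<\delta,\ x^-<x<3L+x^+\}$ is the function $\chi$ of some $v(x,t)\in[0,\delta]$. This $v$ equals $\delta$ for $x-\bar\phi w\in(L,2L)$ and vanishes for $x-\bar\phi w\notin[-L,4L]$. Moreover
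$$
\iint\chi(t)\Phi_t=\int_0^\delta\int_{(\bar\phi-\phi(\xi))w^-(t)}^{3L+(\bar\phi-\phi(\xi))w^+(t)}\Phi(x',\xi)\,dx'\,d\xi .
$$
Differentiate in $t$ and use that $w^\pm=w$ on the support of $dw^\pm$. The result is
$$
\int_0^\delta(\bar\phi-\phi(\xi))\Big[\Phi_t(3L+\bar\phi w,\xi)\,dw^+-\Phi_t(\bar\phi w,\xi)\,dw^-\Big]d\xi .
$$
The function $Q(\xi)=\int_0^\xi(\bar\phi-\phi)$ vanishes at $0$ and $\delta$. An integration by parts in $\xi$ shows that $v$ satisfies \eqref{quasi} with
$$
\mu=\mathbf 1_{(0,\delta)}Q(\xi)\,d\xi\,\big[\delta_{x=3L+\bar\phi w}\,dw^+-\delta_{x=\bar\phi w}\,dw^-\big].
$$
The mass of $\mu$ is at most $\delta^2\phi(\delta)\cdot4R\delta^{-2}=4L$.

\step{Optimality; superposition.} For each large $i$, place translates of $v$ with spacing $10L$ along the middle third of $(\frac1{i+1},\frac1i)$. There are about $i^{-2}/L$ of them. Their supports move by $O(2^{-i})$, so all the bumps remain disjoint. Their sum $u$ is a quasi-solution, whose measure has mass at most $C\sum i^{-2}$. For every $t$ and every large $i$,
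$$
\|u(\cdot+5L,t)-u(\cdot,t)\|_{L^1}\ge c\,i^{-2}\delta,\qquad L\le C_\e\,\delta^{\nu+2H-\e}.
$$
If $u(t)\in W^{s,1}_{\rm loc}$ with $s<1$, the left-hand side is $O(L^s)$. This forces $s\le s^*$.
\end{proof}

\appendix

\section{Exceptional intervals of the Brownian path}

\begin{lemma}\label{l:brown}
There is $\e_0>0$ such that the following holds almost surely for all small dyadic $\tau$, with $M=\sqrt{\e_0\log(1/\tau)}$. There are consecutive intervals $I_1,\dots,I_5\subset[0,1]$ of length $\tau$ and a level $z_0$ such that $|B-z_0|\le\sqrt\tau/M$ on $I_3$ and $|B-z_0|\ge M\sqrt\tau$ on $I_1\cup I_5$.
\end{lemma}

\begin{proof}
Fix five consecutive intervals and let $z_0$ be the value of $B$ at the start of $I_3$. For $M\geq1$ the conclusion follows from five independent events:
\begin{itemize}
\item the oscillations on $I_1$ and on $I_5$ are at most $\sqrt\tau$;
\item the increment over $I_2$ is at most $-(M+1)\sqrt\tau$, and the one over $I_4$ is at least $(M+2)\sqrt\tau$;
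\item $|B-z_0|\le\sqrt\tau/M$ on $I_3$.
\end{itemize}
By the Gaussian tail and small ball estimates, they occur together with probability at least $e^{-CM^2}$. This is at least $\sqrt\tau$ if $\e_0$ is small. There are $\lfloor1/(5\tau)\rfloor$ independent trials in $[0,1]$, so all of them fail with probability at most $\exp(-c/\sqrt\tau)$. The Borel--Cantelli lemma concludes.
\end{proof}

\section{Fields of finite type}\label{a:type}

\begin{proof}[Proof of Lemma \ref{l:type}]
Let $|k|=1$. By \eqref{type} and uniform continuity, $J$ splits into a bounded number of intervals with the following property. On each there are $l_0\le\nu$ and an orthonormal basis of $\R^n$ in which every component $\phi$ of $k\cdot a$ satisfies $|\phi^{(l_0)}|\ge c$. Let $Z$ consist of the endpoints of these intervals and of the zeros of the $\phi^{(l)}$, $1\le l<l_0$. By Rolle's theorem their number is bounded. The monotonicity statement is clear.

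We show by downward induction that
$$
|\phi^{(l+1)}|\le C\,|\phi^{(l)}|/d_Z,\qquad 1\le l\le l_0 .
$$
This is obvious for $l=l_0$. Suppose it holds for some $l\ge2$. By Gronwall's lemma, $\phi^{(l)}$ is comparable to $\phi^{(l)}(\xi)$ on $[\xi-d_Z/2,\xi+d_Z/2]$. The function $\phi^{(l-1)}$ does not vanish there. Moving from $\xi$ in the direction in which its modulus decreases, we find $|\phi^{(l-1)}(\xi)|\ge c\,d_Z|\phi^{(l)}(\xi)|$, which is the next step.

It follows that $|\phi^{(l)}|\le Cd_Z^{1-l}|\phi'|$ for $l\le l_0$. The same holds for $l_0<l\le\nu$, since then $|\phi^{(l)}|\le C|\phi^{(l_0)}|$ and $d_Z\le C$. Multiplying by $\Lambda^{-1}\delta^l$ gives the lemma.
\end{proof}

\end{document}
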